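\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ppp}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\oo}{\overline{\Omega}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\textbf{Uniqueness and non-uniqueness in inverse boundary value
problems for anisotropic media with memory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a conductivity tensor with memory, such as a sum
of fractional time derivatives with matrix coefficients. A generic medium
is determined among all passive relaxing media, up to one time-independent
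change of variables, by data on any boundary patch and any initial time
interval. Without genericity this fails, already for an admittivity
$\sigma+i\omega\ep$ measured at all frequencies. For a single fractional
derivative we find the exact criterion: uniqueness holds if and only if
the tensor is nowhere analytic in any direction.
\end{abstract}

\textbf{Keywords:} anisotropic Calder\'on problem, memory, fractional
derivative, complex admittivity, Dirichlet-to-Neumann map.

\section{Introduction}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set
with $C^\infty$ boundary and outer normal $\nu$. We fix a time $T>0$ and a
non-empty relatively open set $\Gamma\subset\ppp\Omega$. Our subject is the
initial-boundary value problem
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
\rho(x)\ppp_tu=\ddiv J,\quad J=\gamma(x,\ppp_t)\nabla u, & x\in\Omega,\ t>0,\\
u(x,0)=0, & x\in\Omega,\\
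u(x,t)=t^2g(x), & x\in\ppp\Omega,\ t>0,
\end{array}\right.
\end{equation}
where $\rho\ge0$ is smooth on $\oo$. The constitutive law means that the
Laplace transforms in $t$ satisfy $\widehat J=\gamma(x,s)\nabla\widehat u$,
where $\gamma(x,s)$ is a symmetric matrix. We also write
$\gamma_s=\gamma(\cdot,s)$. The basic example is
\begin{equation}\label{multi}
\gamma_s=\sum_{j=1}^{\ell}s^{\alpha_j}\sigma_j,\qquad
0\le\alpha_\ell<\cdots<\alpha_1\le1,
\end{equation}
with positive definite $\sigma_j(x)$. It corresponds to
$J=\sum_j\sigma_j\nabla\ppp_t^{\alpha_j}u$ with Caputo derivatives.

For $\rho=0$, (\ref{ibvp}) is the model of electrical impedance
spectroscopy. A body with conductivity $\sigma$ and permittivity $\ep$ has
$\gamma_s=\sigma+s\ep$ (e.g., Borcea \cite{Bo}), and fractional powers of
$s$ enter through the law of Cole and Cole \cite{Co}. For $\rho>0$ it
describes flow in porous media with memory (Caputo \cite{Ca}). In fibrous
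or layered materials the tensors need not be proportional, so the
anisotropy itself changes with the frequency.

For a diffeomorphism $\Phi$ we set
$$
\Phi^*\sigma=|\det D\Phi|\,(D\Phi)^{-1}(\sigma\circ\Phi)(D\Phi)^{-t},
\qquad \Phi^*\rho=|\det D\Phi|\,\rho\circ\Phi .
$$
Two media $\gamma,\gamma'$ are called \emph{equivalent} if there is one
smooth diffeomorphism $\Phi$ of $\oo$, equal to the identity on $\Gamma$,
such that $\gamma'_s=\Phi^*\gamma_s$ for all $s$.

\medskip\noindent
{\bf Inverse problem.} For $g\in C_c^\infty(\Gamma)$, extended by zero,
define the Dirichlet-to-Neumann map by
$$
\Lambda(\gamma,\rho)g:=\nu\cdot J|_{\Gamma\times(0,T)},\qquad
\Lambda(\gamma):=\Lambda(\gamma,0).
$$
Does this map determine the medium up to equivalence?

\medskip
Without memory, this is the anisotropic Calder\'on problem. It was solved
for $d=2$ by Nachman \cite{Na}, for analytic tensors by Lassas and Uhlmann
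\cite{LU}, and for smooth tensors and $d\ge3$ in a recent preprint of
OpenAI \cite{OAI}. With memory, these results give a diffeomorphism $F_s$
for each $s>0$ separately. Conversely, two media related by any such
family have the same data. The problem is therefore whether $F_s$ can
depend on $s$.

To state the results, let $\mathcal S$ be the set of real symmetric
positive definite matrix functions of class $C^\infty(\oo)$. With the
$C^\infty$ topology it is a Baire space. Put
$\C_*=\C\setminus(-\infty,0]$. The admissible set $\mathcal U$ consists of
all symmetric matrix functions $\gamma$ such that
\begin{itemize}
\item[(a)] $s\mapsto\gamma_s$ is holomorphic from $\C_*$ to $C^\infty(\oo)$;
\item[(b)] $\gamma_s\in\mathcal S$ for $s>0$;
\item[(c)] $\im\gamma(x,s)$ is positive semidefinite for $\im s>0$.
\end{itemize}
These are the passive media with completely monotone relaxation kernels,
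see (\ref{rep}). They include (\ref{multi}), the Debye and Cole--Cole laws,
and orders $\alpha(x)$ depending on the position. We call
$\gamma\in\mathcal U$ \emph{identifiable} if every $\gamma'\in\mathcal U$
with $\Lambda(\gamma')=\Lambda(\gamma)$ is equivalent to $\gamma$.

\begin{thm}[Uniqueness]\label{thm-gen}
Let $d\ge3$, $0\le\alpha\le1$ and $\gamma^0\in\mathcal U\cup\{0\}$. There is
a residual, hence dense, set $\mathcal R\subset\mathcal S$, independent of
$\Gamma$ and $T$, such that $\gamma^0_s+s^\alpha\sigma$ is identifiable for
every $\sigma\in\mathcal R$.
\end{thm}

Only one coefficient of one medium has to be generic. The competing medium
may have any memory allowed in $\mathcal U$. If the two media are
$\sigma+s\ep I$ and $\sigma'+s\ep'I$ with scalar $\ep,\ep'$, then $\Phi$ is
conformal, and it is the identity by Liouville's theorem. So in this case a
generic anisotropic conductivity is determined with no ambiguity at all.
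For diffusion equations we obtain the following.

\begin{cor}\label{cor-diff}
Let $d\ge3$ and $\Gamma=\ppp\Omega$. Let $\gamma$ be given by
(\ref{multi}) with $\alpha_1<1$ and $\sigma_j\in\mathcal S$. For fixed
orders and fixed $\sigma_2,\dots,\sigma_\ell$, the following holds for all
$\sigma_1$ in a residual subset of $\mathcal S$. Suppose that
$\gamma'_s=\sum_{j=1}^ms^{\beta_j}\sigma'_j$ with
$0\le\beta_m<\cdots<\beta_1<1$ and $\sigma_j'\in\mathcal S$, and that
$\Lambda(\gamma,\rho)=\Lambda(\gamma',\rho')$. Then $m=\ell$,
$\beta_j=\alpha_j$, $\sigma'_j=\Phi^*\sigma_j$ and $\rho'=\Phi^*\rho$ for
one diffeomorphism $\Phi$ fixing $\ppp\Omega$.
\end{cor}

The reason for Theorem \ref{thm-gen} is causality. At a fixed point $x$,
the competing medium is holomorphic in $s$. If $F_s(x)$ moved with $s$, the
geometry of $\gamma$ would be analytic along its path, and this does not
happen for a typical smooth tensor.

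For a single fractional derivative, analyticity is the only obstruction. We
call $\sigma\in\mathcal S$ \emph{partially analytic} if there is a
diffeomorphism $\Psi$ from a neighbourhood of $0\in\R^d$ onto an open
subset of $\Omega$ such that $(\Psi^*\sigma)(z_1,z')$ has a smooth
extension to a neighbourhood of $0$ in $\C\times\R^{d-1}$ which is
holomorphic in $z_1$.

\begin{thm}[Exact criterion]\label{thm-iff}
Let $d\ge3$, $0<\alpha<1$ and $\sigma\in\mathcal S$. Then $s^\alpha\sigma$
is identifiable if and only if $\sigma$ is not partially analytic.
\end{thm}

In particular, the homogeneous medium $s^\alpha I$ admits passive
inclusions which are invisible at all frequencies and are not removed by a
change of variables. In other anisotropic problems analyticity favours
uniqueness (\cite{LU}, Daud\'e, Enciso, Helffer, Kamran and Nicoleau
\cite{DEHKN}). Here it destroys uniqueness.

One might hope that no genericity is needed when both media are known to
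have the form $\sigma+s\ep$. The next theorem, with $\alpha=1$, shows that
this is false. Fix a real antisymmetric matrix $R\ne0$ with $\|R\|\le1$.
For $b\in C^\infty([0,\infty))$ with $|b|<1$, put
$$
\sigma_b(x)=I+b(|x|^2)\,(x\otimes Rx+Rx\otimes x).
$$

\begin{thm}[Non-uniqueness]\label{thm-non}
Let $d\ge2$ and $0<\alpha\le1$. Assume that $\Omega$ is the unit ball, or
that $\Omega$ contains the closed unit ball and $b_1,b_2$ vanish on
$[1,\infty)$. If $b_1^2=b_2^2$, then
$$
\Lambda(\sigma_{b_1}+s^\alpha I,\rho)=\Lambda(\sigma_{b_2}+s^\alpha I,\rho)
$$
for every constant $\rho\ge0$ and all $\Gamma$ and $T$. The two media are
not equivalent unless $b_1=b_2$ on $[0,1]$.
\end{thm}

The choice $b=\pm\frac12$ gives two media with polynomial coefficients.
Choosing the sign of $b$ independently on infinitely many layers gives
uncountably many inequivalent media with the same data.

For $d\ge3$ the uniqueness statements use the main theorem of the preprint
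\cite{OAI}, quoted below as Theorem \ref{thm-oai}. The non-uniqueness
statements do not use it, and neither does the following result in the
plane.

\begin{cor}\label{cor-2d}
Theorems \ref{thm-gen} and \ref{thm-iff} also hold for $d=2$, if $\Omega$
is simply connected and $\Gamma=\ppp\Omega$.
\end{cor}

Our starting point is the method of Li, Imanuvilov and Yamamoto \cite{LIY}.
They continue the data analytically in time, take the Laplace transform,
apply an elliptic uniqueness theorem for each $s$, and then exploit the
dependence on $s$. In \cite{LIY} the spatial principal part is the
Laplacian, so no change of variables appears. The same is true for the
variable orders of Kian, Soccorsi and Yamamoto \cite{KSY}. Kian, Oksanen,
Soccorsi and Yamamoto \cite{KOSY} recover a metric, but it has no memory.
For complex admittivities, uniqueness is known in the isotropic case
(e.g., Sylvester and Uhlmann \cite{SU}, Francini \cite{Fr}) and in layered
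classes with a prescribed type of anisotropy (Foschiatti, Gaburro and
Sincich \cite{FGS}). We know of no earlier result for general
frequency-dependent anisotropy. A parameter-dependent change of variables
also occurs for quasilinear equations, where Sun and Uhlmann \cite{SunU}
remove it by a second linearization. That tool is not available for the
linear problem (\ref{ibvp}). We do not obtain an explicit criterion like
Theorem \ref{thm-iff} for general $\gamma\in\mathcal U$.

Section 2 establishes the analyticity in time and reduces the data to a
family of elliptic Dirichlet-to-Neumann maps. Section 3 contains the
uniqueness proofs, and Section 4 the counterexamples.

\section{Forward problem}

Let $\gamma\in\mathcal U$. For real $\xi$, the function
$s\mapsto\xi\cdot\gamma(x,s)\xi$ is a complete Bernstein function. By
\cite[Theorem 6.2]{SSV} and polarization,
\begin{equation}\label{rep}
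\gamma(x,s)=A(x)+sB(x)+\int_0^\infty\frac{s}{s+r}\,\mu(x,dr),
\end{equation}
where $A$, $B$ and the measure $\mu$ are real symmetric and positive
semidefinite. In the time domain this reads
$$
J=A\nabla u+B\nabla\ppp_tu+\int_0^t\Big(\int_0^\infty e^{-r(t-\tau)}
\mu(x,dr)\Big)\nabla\ppp_\tau u\,d\tau .
$$
By a solution of (\ref{ibvp}) we mean a pair
$u\in C^1([0,\infty);H^1(\Omega))$, $J\in C([0,\infty);L^2(\Omega))$ of at
most exponential growth in these norms, for which the constitutive law
holds after the Laplace transform. Then $\ddiv J\in L^2(\Omega)$, so that
$\nu\cdot J$ is defined in $H^{-1/2}(\ppp\Omega)$.

\begin{thm}\label{thm-fwd}
Let $\gamma\in\mathcal U$, $\rho\ge0$ and $g\in C^\infty(\ppp\Omega)$.
\begin{itemize}
\item[(i)] For $s\in\C_*$ the problem
\begin{equation}\label{ell}
\ddiv(\gamma_s\nabla v)=s\rho v\ \mbox{ in }\Omega,\qquad
v=g\ \mbox{ on }\ppp\Omega
\end{equation}
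has a unique solution $v_s^g$, which is holomorphic in $s$ with values in
$C^\infty(\oo)$. We set
$\Lambda_sg=\nu\cdot\gamma_s\nabla v^g_s|_\Gamma$.
\item[(ii)] Problem (\ref{ibvp}) has a unique solution. It extends
analytically to $|\arg t|<\frac\pi4$, and $\widehat u=2s^{-3}v_s^g$.
\item[(iii)] Two media satisfy
$\Lambda(\gamma,\rho)=\Lambda(\gamma',\rho')$ if and only if
$\Lambda_s=\Lambda_s'$ on $C_c^\infty(\Gamma)$ for all $s>0$.
\end{itemize}
\end{thm}

\begin{proof}
Write $s=|s|e^{i\vartheta}$ with $|\vartheta|<\pi$. Each of the functions
$f(s)=1$, $s$ and $s/(s+r)$, $r>0$, satisfies
$$
\re\big(e^{-i\vartheta/2}f(s)\big)\ge\cos\tfrac\vartheta2\,f(|s|),\qquad
\cos\tfrac\vartheta2\,|f(s)|\le f(|s|).
$$
For the third function, use $s/(s+r)=(|s|^2+rs)/|s+r|^2$ and
$(|s|+r)\cos\frac\vartheta2\le|s+r|\le|s|+r$. Define
$$
a_s(v,w)=\int_\Omega(\gamma_s\nabla v\cdot\nabla\bar w+s\rho v\bar w)\,dx,
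\qquad \|v\|_s^2=a_{|s|}(v,v).
$$
From (\ref{rep}) and the Cauchy--Schwarz inequality we get
$$
\re\big(e^{-i\vartheta/2}a_s(v,v)\big)\ge\cos\tfrac\vartheta2\,\|v\|_s^2,
\qquad \cos\tfrac\vartheta2\,|a_s(v,w)|\le\|v\|_s\|w\|_s .
$$
The Lax--Milgram lemma gives a unique solution of (\ref{ell}), holomorphic
in $s$ with values in $H^1(\Omega)$. By elliptic regularity it is bounded
in each $C^k(\oo)$, locally uniformly in $s$. This proves (i).

Let $\Sigma=\{|s|\ge1,\ |\arg s|\le\frac{3\pi}4\}$. For $s\in\Sigma$,
(\ref{rep}) gives $\gamma_1\le\gamma_{|s|}\le|s|\gamma_1$. Comparing
$v_s^g$ with a fixed smooth extension of $g$, we find
$\|v_s^g\|_s\le C|s|^{1/2}$. Hence
$$
\|v^g_s\|_{H^1(\Omega)}\le C|s|^{1/2},\qquad
\|\gamma_s\nabla v^g_s\|_{L^2(\Omega)}\le C|s|,\qquad s\in\Sigma .
$$
Consequently the integrals
$$
u(t)=\frac1{2\pi i}\int_{\ppp\Sigma}e^{st}\,\frac{2v_s^g}{s^3}\,ds,\qquad
J(t)=\frac1{2\pi i}\int_{\ppp\Sigma}e^{st}\,
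\frac{2\gamma_s\nabla v_s^g}{s^3}\,ds,
$$
with $\ppp\Sigma$ oriented upwards, are analytic in
$|\arg t|<\frac\pi4$. For real $t\ge0$ we may move the contour to the line
$\re s=2$, where the integrals for $u$, $\ppp_tu$ and $J$ converge
absolutely. So $(u,J)$ has the required regularity, growth and Laplace
transforms, and $u(0)=0$. It therefore solves (\ref{ibvp}). Conversely, the
Laplace transform of any solution solves (\ref{ell}) with boundary value
$2s^{-3}g$ for large $s$. This gives uniqueness, and (ii) follows.

By (ii), equality of $\nu\cdot J$ on $\Gamma\times(0,T)$ extends to
$\Gamma\times(0,\infty)$. The Laplace transform of $\nu\cdot J|_\Gamma$ is
$2s^{-3}\Lambda_sg$, and $\Lambda_sg$ is holomorphic in $\C_*$. This proves
(iii).
\end{proof}

By holomorphy, the data are also equivalent to the time-harmonic maps
$\Lambda_{i\omega}$ for $\omega$ in any open interval of positive
frequencies.

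\section{Uniqueness for inverse boundary value problem}

For $\sigma\in\mathcal S$ and $g\in C_c^\infty(\Gamma)$, let $u^g$ solve
$\ddiv(\sigma\nabla u)=0$ with boundary value $g$. The following is the
main theorem of \cite{OAI}, with its full-boundary corollary, applied to
the metric $(\det\sigma)^{1/(d-2)}\sigma^{-1}$.

\begin{thm}[\cite{OAI}]\label{thm-oai}
Let $d\ge3$ and $\sigma,\sigma'\in\mathcal S$. If the maps
$g\mapsto\nu\cdot\sigma\nabla u^g|_\Gamma$ of $\sigma$ and $\sigma'$ agree
on $C_c^\infty(\Gamma)$, then $\sigma'=F^*\sigma$ for a smooth
diffeomorphism $F$ of $\oo$ with $F|_\Gamma=\mathrm{id}$.
\end{thm}

To follow the dependence of $F$ on a parameter, we use the Poisson
embedding of Lassas, Liimatainen and Salo \cite{LLS}.

\begin{lem}\label{lem-sep}
Let $d\ge2$, $\sigma\in\mathcal S$ and $y\in\Omega$. The functions $u^g$,
$g\in C_c^\infty(\Gamma)$, separate $y$ from every other point of $\oo$,
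and their gradients at $y$ span $\R^d$. In particular, if $F$ fixes
$\Gamma$ and $F^*\sigma=\sigma$, then $F=\mathrm{id}$.
\end{lem}

\begin{proof}
If $y'\in\ppp\Omega$, take $g\ge0$ with $g\not\equiv0$ and $g(y')=0$. Then
$u^g(y)>0=u^g(y')$. Next suppose that a non-zero distribution $f$ of the
form $\delta_y-\delta_{y'}$, $y'\in\Omega$, or $V\cdot\nabla\delta_y$
annihilates every $u^g$. Solve $\ddiv(\sigma\nabla p)=f$ with $p=0$ on
$\ppp\Omega$. By Green's formula the Cauchy data of $p$ vanish on $\Gamma$.
By unique continuation $p$ is supported in the finite set
$\operatorname{supp}f$. But the image of a non-zero distribution with
finite support under a second order elliptic operator has order at least
two, while $f$ has order at most one. This contradiction proves the first
assertion. The last one follows from $u^g\circ F=u^g$.
\end{proof}

We treat the cases $\rho=0$ and $\rho\ne0$ together by dividing by a
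positive solution, as in Isakov and Nachman \cite{IN}. For $s>0$ let $h_s$
solve (\ref{ell}) with boundary value $1$. The maximum principle gives
$h_s>0$, and $h_s=1$ if $\rho=0$. Put $u^g_s=v^g_s/h_s$. Primes refer to
the second medium.

\begin{lem}\label{lem-fam}
Let $d\ge3$, $\gamma,\gamma'\in\mathcal U$ and
$\Lambda(\gamma,\rho)=\Lambda(\gamma',\rho')$. Assume that $\rho=\rho'=0$
or that $\Gamma=\ppp\Omega$. Then there are diffeomorphisms $F_s$ of
$\oo$, $s>0$, fixing $\Gamma$, such that
\begin{equation}\label{gauge}
(h_s')^2\gamma_s'=F_s^*(h_s^2\gamma_s),\qquad
(u')^g_s=u_s^g\circ F_s\quad\mbox{for } g\in C_c^\infty(\Gamma).
\end{equation}
The map $(s,x)\mapsto F_s(x)$ is smooth on $(0,\infty)\times\Omega$.
\end{lem}

\begin{proof}
The function $u_s^g$ solves $\ddiv(h_s^2\gamma_s\nabla u)=0$ with boundary
value $g$. Its flux on $\Gamma$ is $\Lambda_sg$ if $\rho=0$, and
$\Lambda_sg-g\Lambda_s1$ if $\Gamma=\ppp\Omega$. By Theorem \ref{thm-fwd}
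these fluxes are the same for both media, so Theorem \ref{thm-oai} gives
$F_s$ and the first identity. Since $F_s$ fixes $\Gamma$ and preserves
$\ppp\Omega\setminus\Gamma$, the second identity follows.

Let $s_n\to s>0$ and $x_n\to x\in\Omega$, and let $y\in\oo$ be a limit
point of $F_{s_n}(x_n)$. By (\ref{gauge}),
$u_s^g(y)=(u')^g_s(x)=u_s^g(F_s(x))$ for all $g$. Lemma \ref{lem-sep} gives
$y=F_s(x)$, so the map is continuous. For given $(s_0,x_0)$, the same lemma
provides $g_1,\dots,g_d$ such that $U_s=(u_s^{g_1},\dots,u_s^{g_d})$ is a
coordinate system near $F_{s_0}(x_0)$ for $s$ near $s_0$. The identity
$U_s\circ F_s=U'_s$ and the implicit function theorem now give smoothness.
\end{proof}

The main step is to show that a typical tensor cannot be made analytic
along a curve, even by coordinate changes and scalar factors which vary
along the curve. We first set up the notation.

For an integer $k$ put $n_k=\binom{k+d}{d}$. Let $\mathcal J$ be the space
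of polynomials on $\R^d$ of degree at most $k$ with real symmetric matrix
coefficients, with the maximum norm of the coefficients. Denote by
$j_y\sigma\in\mathcal J$ the Taylor polynomial of $\sigma(y+\cdot)$ at $0$.
Let $\mathcal G$ be the set of pairs $\mathfrak g=(G,w)$, where
\begin{itemize}
\item $G:\R^d\to\R^d$ is a polynomial map of degree at most $k+1$ with
$G(0)=0$ and $\det DG(0)\ne0$;
\item $w$ is a real polynomial of degree at most $k$ with $w(0)>0$.
\end{itemize}
For $\xi\in\mathcal J$ set $\mathfrak g\cdot\xi=j_0(w\,G^*\xi)$. This is a
smooth function of $(\mathfrak g,\xi)$. The dimensions are
$$
Q:=\dim\mathcal J=\tfrac{d(d+1)}2\,n_k,\qquad
p:=\dim\mathcal G=d(n_{k+1}-1)+n_k .
$$
Since $n_{k+1}/n_k\to1$ as $k\to\infty$, and $\frac{d(d+1)}2>d+1$ for
$d\ge3$, we can fix $k$ such that
\begin{equation}\label{count}
Q\ge p+d+3 .
\end{equation}
Finally, let $D$ be the closed disc $|s-\frac32|\le1$, which lies in
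$\C_*$.

\begin{lem}\label{lem-baire}
Let $d$, $\alpha$ and $\gamma^0$ be as in Theorem \ref{thm-gen}. There is a
residual set $\mathcal R\subset\mathcal S$ with the following property.
Let $\sigma\in\mathcal R$. Let $y:[1,2]\to\Omega$ and
$\mathfrak g:[1,2]\to\mathcal G$ be continuous, and let $\xi$ be
holomorphic near $D$ with $\xi(s)\in\mathcal J$ for real $s$. If
\begin{equation}\label{curve}
j_{y(s)}(\gamma_s^0+s^\alpha\sigma)=\mathfrak g(s)\cdot\xi(s),\qquad
1\le s\le2,
\end{equation}
then $y$ is constant.
\end{lem}

Generic non-analyticity of smooth functions goes back to Morgenstern
\cite{Mo}. The proof below compares the number of analytic functions with
the number of smooth ones, as Mandache \cite{Ma} did for the instability of
Calder\'on's problem.

\begin{proof}
For $M\in\mathbb N$ let
$\Omega_M=\{y\in\Omega:\operatorname{dist}(y,\ppp\Omega)\ge1/M\}$, and let
$\mathcal G_M$ be an increasing sequence of compact sets whose interiors
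cover $\mathcal G$. Let $\mathcal B_M$ be the set of $\sigma\in\mathcal S$
for which (\ref{curve}) has a solution with
$$
y([1,2])\subset\Omega_M,\quad\operatorname{diam}y([1,2])\ge\tfrac1M,\quad
\mathfrak g([1,2])\subset\mathcal G_M,\quad\sup_D|\xi|\le M .
$$
It suffices to prove that each $\mathcal B_M$ is nowhere dense, since we
can then take $\mathcal R=\mathcal S\setminus\bigcup_M\mathcal B_M$.

Fix $M$, $\sigma_0\in\mathcal S$ and an integer $K\ge k+2$. For large
$n\in\mathbb N$ put
$$
N=(n+1)Q,\qquad\delta=2^{-n},\qquad h=\frac1{3\sqrt d\,MN}.
$$
Below, $C$ denotes constants independent of $n$. We shall find
$P$ with $\|P\|_{C^{K-1}}\le Ch$ such that no element of $\mathcal B_M$
lies within distance $\delta$ of $\sigma_0+P$ in $C^k(\oo)$. Since $K$ is
arbitrary and $h\to0$, this proves that $\mathcal B_M$ is nowhere dense.

\smallskip
\emph{Step 1. Sampling the curve.}
A \emph{configuration} is a tuple
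$$
X=\big((s_i,y_i,\mathfrak g_i)_{i=1}^N,\ (\xi_j)_{j=0}^n\big)
$$
with $s_i\in[1,2]$, $y_i\in\Omega_M$, $\mathfrak g_i\in\mathcal G_M$,
$\xi_j\in\mathcal J$, $|\xi_j|\le M$, and $|y_i-y_{i'}|\ge\frac1{MN}$ for
$i\ne i'$. Define its defect by
$$
E(X,\sigma)=\max_{1\le i\le N}\Big|j_{y_i}(\gamma^0_{s_i}+s_i^\alpha\sigma)
-\mathfrak g_i\cdot\sum_{j=0}^n\xi_j\,(s_i-\tfrac32)^j\Big| .
$$
Every $\sigma\in\mathcal B_M$ has a configuration with
$E(X,\sigma)\le C\delta$. Indeed, for a suitable $s_*$ the continuous
function $|y(s)-y(s_*)|$ takes all values in $[0,\frac1M]$. Choose $s_i$
where it equals $\frac i{MN}$, and set $y_i=y(s_i)$ and
$\mathfrak g_i=\mathfrak g(s_i)$. Let $\xi_j$ be the Taylor coefficients
of $\xi$ at $\frac32$. By Cauchy's estimate $|\xi_j|\le M$, so the Taylor
remainder on $[1,2]$ is at most $M2^{-n}$. The claim follows from
(\ref{curve}).

\smallskip
\emph{Step 2. Counting configurations.}
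A configuration has
$$
N(1+d+p)+(n+1)Q=N(d+p+2)
$$
real coordinates, each bounded by $C$. Divide their range into cubes of
side $\delta$, and select one configuration from every cube that contains
one. This gives a set $\mathcal X$ with
\begin{equation}\label{net}
\#\mathcal X\le(C/\delta)^{N(d+p+2)} .
\end{equation}
If $\sigma$ stays in a bounded subset of $C^{k+1}(\oo)$, and $X,X'$ belong
to the same cube, then $|E(X,\sigma)-E(X',\sigma)|\le C\delta$. The constant
does not depend on $n$, because $|s_i-\frac32|\le\frac12$ and the series
$\sum2^{-j}$ and $\sum j2^{-j}$ converge.

Thus, if $\|P\|_{C^{K-1}}\le Ch$ and some element of $\mathcal B_M$ lies
within distance $\delta$ of $\sigma_0+P$ in $C^k(\oo)$, then
\begin{equation}\label{bad}
E(X,\sigma_0+P)\le C\delta\quad\mbox{for some }X\in\mathcal X .
\end{equation}

\smallskip
\emph{Step 3. A random perturbation.}
Choose $\varphi\in C_c^\infty((-1,2)^d)$ equal to $1$ near $[0,1]^d$. Let
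$q_z\in\mathcal J$, $z\in h\mathbb Z^d$, have independent coefficients
uniformly distributed in $[-1,1]$. Put
$$
P(y)=h^K\sum_{z\in h\mathbb Z^d}\varphi\Big(\frac{y-z}h\Big)
q_z\Big(\frac{y-z}h\Big).
$$
The supports have bounded overlap, so always $\|P\|_{C^{K-1}}\le Ch$. In
particular $\sigma_0+P\in\mathcal S$ for large $n$.

Fix $X\in\mathcal X$, and choose $z_i\in h\mathbb Z^d$ with
$y_i\in z_i+[0,h]^d$. The support of $\varphi((\cdot-z_i)/h)$ contains
$y_i$ and has diameter less than $\frac1{MN}$, so it contains no other
$y_{i'}$. Condition on all $q_z$ with $z\notin\{z_1,\dots,z_N\}$. Then the
jets $j_{y_i}P$ are independent, and $j_{y_i}P$ is an affine function of
$q_{z_i}$. In the basis of monomials its linear part is triangular, with
diagonal entries $h^{K-|a|}\ge h^K$, where $|a|$ is the degree of the
monomial. Since $s_i^\alpha\ge1$, it follows that
$$
\mathbb P\big(E(X,\sigma_0+P)\le C\delta\big)\le(C\delta h^{-K})^{NQ}.
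$$
By (\ref{net}) and (\ref{count}), the probability of (\ref{bad}) is at most
$$
\big(C\,\delta^{\,Q-d-p-2}\,h^{-KQ}\big)^N\le\big(C\,2^{-n}n^{KQ}\big)^N .
$$
This is less than $1$ for large $n$. So there is a $P$ for which
(\ref{bad}) fails, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
Let $\gamma_s=\gamma_s^0+s^\alpha\sigma$ with $\sigma\in\mathcal R$ from
Lemma \ref{lem-baire}. We argue in either situation of Lemma
\ref{lem-fam}. Fix $x\in\Omega$ and put
$$
y(s)=F_s(x),\qquad\xi(s)=j_x\gamma'_s .
$$
By (a), $\xi$ is holomorphic near $D$. By (\ref{gauge}),
$$
\gamma_s=w_s\,(F_s^{-1})^*\gamma'_s,\qquad
w_s=\big((h'_s\circ F_s^{-1})/h_s\big)^2 .
$$
Let $\mathfrak g(s)\in\mathcal G$ consist of the Taylor polynomials at
$z=0$ of $F_s^{-1}(y(s)+z)-x$ and of $w_s(y(s)+z)$. By Lemma \ref{lem-fam},
$y$ and $\mathfrak g$ are continuous, and (\ref{curve}) holds. Lemma
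\ref{lem-baire} shows that $y$ is constant on $[1,2]$.

Since $x$ was arbitrary, $F_s=F_1=:\Phi$ for $1\le s\le2$. Hence
\begin{equation}\label{fixed}
(h'_s)^2\gamma'_s=\Phi^*(h_s^2\gamma_s)
\end{equation}
for these $s$, and by holomorphy for all $s\in\C_*$. If $\rho=\rho'=0$,
then $h_s=h_s'=1$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-diff}]
Apply the preceding proof with $\alpha=\alpha_1$ and
$\gamma^0_s=\sum_{j\ge2}s^{\alpha_j}\sigma_j$. After replacing
$(\gamma,\rho)$ by its pull-back under $\Phi$, (\ref{fixed}) reads
$(h'_s)^2\gamma'_s=h_s^2\gamma_s$.

As $s\downarrow0$ we have $s^{-\alpha_\ell}\gamma_s\to\sigma_\ell$ in
$C^\infty(\oo)$. Dividing (\ref{ell}) by $s^{\alpha_\ell}$ and using
Schauder estimates, we get $h_s=1+O(s^{1-\alpha_\ell})$ uniformly on $\oo$.
Likewise $h_s'=1+O(s^{1-\beta_m})$. Comparing the leading terms gives
$\beta_m=\alpha_\ell$, and then $\gamma'_s-\gamma_s=O(s)$. This difference
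is a finite sum of powers of $s$ with exponents less than $1$, so it
vanishes. Therefore the numbers of terms, the orders and the tensors agree.
Finally $h_s=h_s'$, and (\ref{ell}) gives $\rho=\rho'$.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm-iff}]
Suppose that $\gamma_s=s^\alpha\sigma$ is not identifiable. We show that
$\sigma$ is partially analytic. Take an inequivalent medium $\gamma'$ with
the same data, and let $F_s$ be given by Lemma \ref{lem-fam}. The family
$F_s$ is not constant, so $\ppp_sF_s(x_0)\ne0$ at some $s=s_0>0$ and some
$x_0\in\Omega$.

The solutions $u^g$ of the first medium do not depend on $s$. Choose
coordinates $U=(u^{g_1},\dots,u^{g_d})$ near $F_{s_0}(x_0)$, and put
$\widetilde\sigma=(U^{-1})^*\sigma$. By (\ref{gauge}),
$U\circ F_s=U'_s$, where $U'_s=((u')_s^{g_1},\dots,(u')_s^{g_d})$, and
\begin{equation}\label{push}
\widetilde\sigma(U_s'(x))=
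\frac{DU'_s(x)\,\gamma'_s(x)\,DU'_s(x)^t}{s^\alpha\,|\det DU'_s(x)|}
\end{equation}
for real $(s,x)$ near $(s_0,x_0)$. The determinant has constant sign there.
By Theorem \ref{thm-fwd}(i), both $U'_s(x)$ and the right side of
(\ref{push}) extend holomorphically in $s$ and smoothly in $x$.

The matrix $DU'_{s_0}(x_0)$ is invertible, and $\ppp_sU'_s(x_0)\ne0$ at
$s_0$. So there is a linear map $L:\R^{d-1}\to\R^d$ such that
$$
\Theta(z_1,z')=U'_{s_0+z_1}(x_0+Lz')
$$
is a diffeomorphism near $0$. Both $D\Theta$ and
$\widetilde\sigma\circ\Theta$ extend holomorphically in $z_1$, and hence so
does $\Theta^*\widetilde\sigma$. Thus $\Psi=U^{-1}\circ\Theta$ is the
required chart.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2d}]
For $d=2$ and $\Gamma=\ppp\Omega$, the conclusion of Theorem \ref{thm-oai}
holds by Nachman \cite[Theorem 2]{Na}. The diffeomorphism is smooth on
$\oo$ because it is conformal between smooth metrics. As $\rho=0$, we can
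omit the factor $w$ from the definition of $\mathcal G$. Then $Q=3n_k$ and
$p=2(n_{k+1}-1)$, so (\ref{count}) again holds for large $k$. The rest of
this section is unchanged, and Section 4 applies to all $d\ge2$.
\end{proof}

\section{Non-uniqueness for inverse boundary value problem}

If $F$ is a diffeomorphism of $\oo$ fixing $\ppp\Omega$, and $s>0$, then
$(F^*\gamma_s,F^*\rho)$ and $(\gamma_s,\rho)$ have the same map
$\Lambda_s$. By Theorem \ref{thm-fwd}(iii), it therefore suffices to
construct families $F_s$ for which the transformed medium is again
admissible. The first construction adapts the complex coordinate stretching
of Chew and Weedon \cite{CW}. The second uses the rotations that appear in
Chen and Chan \cite{CC}, with an angle depending on $s$.

\begin{proof}[Proof of the non-uniqueness part of Theorem \ref{thm-iff}]
Let $\sigma$ be partially analytic, with chart $\Psi$, and let
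$\widetilde\sigma=\Psi^*\sigma$. Choose a real $\chi\in C_c^\infty(\R^d)$,
$\chi\not\equiv0$, with sufficiently small support near $0$. For small real
$\kappa$, let $G_\kappa$ be the diffeomorphism of $\oo$ which equals
$z\mapsto z+\kappa\chi(z)e_1$ in the chart and is the identity elsewhere.
In the chart, $\sigma^\kappa:=G_\kappa^*\sigma$ is given by
$$
(\det Y)\,Y^{-1}\,\widetilde\sigma(z_1+\kappa\chi(z),z')\,Y^{-t},\qquad
Y=I+\kappa\,e_1\otimes\nabla\chi .
$$
Hence $\kappa\mapsto\sigma^\kappa$ extends holomorphically to a small disc,
with values in $C^\infty(\oo)$. It is real for real $\kappa$, so on a
smaller disc
$$
cI\le\re\sigma^\kappa,\qquad\|\im\sigma^\kappa\|\le C|\im\kappa|
$$
with $c>0$. For small $\eta>0$ define
$$
\kappa(s)=\frac{\eta}{1+s^{1/2}},\qquad
\gamma'_s=s^\alpha\sigma^{\kappa(s)} .
$$
Since $\re s^{1/2}>0$ on $\C_*$, we have $|\kappa(s)|\le\eta$. So $\gamma'$
satisfies (a) and (b).

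To check (c), let $s=|s|e^{i\vartheta}$ with $0<\vartheta<\pi$. Then
$$
|\im\kappa(s)|\le\eta\,\frac{|s|^{1/2}\sin(\vartheta/2)}{1+|s|}
\le\eta\vartheta .
$$
Because $0<\alpha<1$, also $\sin(\alpha\vartheta)\ge c_\alpha\vartheta$
with $c_\alpha>0$. Therefore
$$
\im\gamma'_s=|s|^\alpha\big(\sin(\alpha\vartheta)\re\sigma^{\kappa(s)}
+\cos(\alpha\vartheta)\im\sigma^{\kappa(s)}\big)
\ge|s|^\alpha\vartheta\,(c\,c_\alpha-C\eta)\,I ,
$$
which is positive for small $\eta$. Thus $\gamma'\in\mathcal U$. For $s>0$
we have $\gamma'_s=G_{\kappa(s)}^*(s^\alpha\sigma)$, so the two media have
the same data.

If they were equivalent, then $\sigma^{\kappa(s)}$ would not depend on
$s$. Letting $s\to\infty$, we would get $G_{\kappa(1)}^*\sigma=\sigma$. By
Lemma \ref{lem-sep} this forces $G_{\kappa(1)}=\mathrm{id}$, which
contradicts $\chi\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non}]
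Write $V=Rx$ and $W=x\otimes V+V\otimes x$. Since $x\cdot V=0$, we have
$Wx=|x|^2V$ and $\|W\|=|x|\,|V|$. In particular $\sigma_{b_j}\in\mathcal S$.
Fix $s>0$ and put $c=1+s^\alpha$, so that the two media are
$\gamma^{(j)}=cI+b_jW$, with $b_j$ evaluated at $|x|^2$. Define
$$
\tau=\frac{b_1-b_2}{c},\qquad
\theta(r)=-\frac12\int_r^1\tau(r')\,dr',\qquad
F_s(x)=e^{\theta(|x|^2)R}\,x .
$$
The map $F_s$ rotates each sphere $|x|=\mathrm{const}$. It is a
diffeomorphism of $\oo$, and it is the identity at the points of $\oo$ with
$|x|\ge1$. Moreover
$$
DF_s=e^{\theta R}(I+\tau\,V\otimes x),\qquad\det DF_s=1,\qquad
(I+\tau\,V\otimes x)^{-1}=I-\tau\,V\otimes x .
$$
The rotation $e^{\theta R}$ commutes with $R$, and so
$\gamma^{(1)}\circ F_s=e^{\theta R}\gamma^{(1)}e^{-\theta R}$. Using
$\gamma^{(1)}x=cx+b_1|x|^2V$, we compute
\begin{align*}
F_s^*\gamma^{(1)}&=(I-\tau\,V\otimes x)\,\gamma^{(1)}\,(I-\tau\,x\otimes V)\\
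&=cI+(b_1-c\tau)W+\tau(c\tau-2b_1)\,|x|^2\,V\otimes V\\
&=cI+b_2W-\frac{b_1^2-b_2^2}{c}\,|x|^2\,V\otimes V=\gamma^{(2)} .
\end{align*}
As $\det DF_s=1$, a constant $\rho$ is preserved too. Hence the two
Dirichlet-to-Neumann maps coincide.

Suppose that the media are equivalent through $\Phi$. Comparing the
coefficients of $s^\alpha$ gives $\Phi^*I=I$, so $\Phi=\mathrm{id}$ by
Lemma \ref{lem-sep}. Then $\sigma_{b_1}=\sigma_{b_2}$. Since $W$ does not
vanish identically on any sphere about the origin, $b_1=b_2$ on $[0,1]$.
\end{proof}

\end{document}
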